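\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{remark}
\declaretheorem[sibling=theorem,style=definition]{question}
\declaretheorem[sibling=theorem,style=definition]{problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bG}{\boldsymbol{G}}
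\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}

\title{Weak Recovery for Glauber Dynamics via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glauber dynamics can find a planted signal long before it mixes. Liu, Mohanty,
Raghavendra, Rajaraman \& Wu proved this for spiked matrices and for the sparse
stochastic block model, using an auxiliary Markov chain, measure decompositions,
and modified log-Sobolev inequalities.

We give a short proof of both results that needs none of these tools. Its main
step is one integration by parts on the hypercube. Started anywhere, and stopped
at a random time in $[0,T]$ with $T=\omega(n^2)$, Glauber dynamics reaches
normalized correlation $1-O(1/|\lambda|)$ with a signal of strength $\lambda$ in
each of the following settings:
\begin{enumerate}
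  \item the spiked matrix $W+\lambda vv^\top$, where $v\in\{\pm1/\sqrt n\}^n$ and
  $W$ is any symmetric matrix of bounded operator norm;
  \item the sparse $2$-community stochastic block model, at any fixed temperature.
\end{enumerate}
In particular, the Ising model defined by the noise need not mix rapidly.
\end{abstract}

\tableofcontents

\section{Introduction}

A standard approach to Bayesian inference is to run a local Markov chain on the
posterior, or on a tempered version of it. When the signal is Boolean and the data
is a symmetric matrix $M$, the target is often an \emph{Ising model}
\[
  \mu_M(x)\propto\exp\bigl(\tfrac12x^\top Mx\bigr),\qquad x\in\cube,
\]
and the chain is \emph{Glauber dynamics}, which repeatedly picks a uniformly random
coordinate and resamples it conditioned on the others. A strong signal creates a
bottleneck between itself and its negation, so worst-case mixing times do not
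explain why this works.

Liu, Mohanty, Raghavendra, Rajaraman \& Wu \cite{LMRRW24} supplied an explanation.
They observed that a reversible chain soon reaches a \emph{locally stationary}
distribution, from which the KL divergence to stationarity decreases only slowly.
Their main theorems show that Glauber dynamics therefore correlates with the signal
in two planted models. The proofs pass to a second chain, restricted Gaussian
dynamics, by means of a modified log-Sobolev inequality for the Ising model of the
noise. The second chain is then analyzed through entropic stability and
conservation of variance. These inputs come from the theory of high-temperature
Ising models \cite{EKZ22,CE22} and, for the block model, from a companion paper
\cite{LMRW24}.

\begin{question}
Can recovery be deduced directly from local stationarity, without proving that any
Markov chain mixes?
\end{question}

We show that it can. Apart from calculus and elementary probability, our proof uses
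only three textbook properties of the KL divergence.

\subsection{Main results}

Throughout, $\nu_t$ is the law of Glauber dynamics at time $t$ from an arbitrary
initialization, with one update per unit time, and $\bt\sim[0,T]$ is a uniformly
random time. Time may be continuous or discrete; see Section~\ref{sec:prelims}.

\parhead{Spiked matrix models.}
In the first setting, a rank-one signal is added to bounded but otherwise
arbitrary noise.

\begin{restatable}{theorem}{thmspiked}\label{thm:spiked}
For every $R>0$ there is $C>0$ such that the following holds for every fixed
$\lambda\ge1$. Let $W$ be symmetric with $\|W\|_{\mathrm{op}}\le R$, let
$v\in\{\pm1/\sqrt n\}^n$, and run Glauber dynamics for $\mu_{W+\lambda vv^\top}$.
If $T=\omega(n^2)$, then with probability $1-o(1)$ over $\bt\sim[0,T]$,
\[
  \E_{\bx\sim\nu_{\bt}}|\langle\bx,v\rangle|\ge\Bigl(1-\frac C\lambda\Bigr)\sqrt n.
\]
\end{restatable}

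The corresponding theorem of \cite{LMRRW24} assumes
$\kappa\preceq W\preceq1-\kappa$, and gives the lower bound
$(\kappa e^{-1/\kappa}-o(1))\sqrt n$ for a large constant $\lambda$ and
$T=\widetilde\Theta(n^5)$. Since $0<\kappa\le\frac12$, it follows from
Theorem~\ref{thm:spiked} with $R=1$ and any $\lambda\ge\max\{1,2C\}$.

\parhead{Stochastic block model.}
In the second setting the data is a sparse graph, and the operator norm of the
noise is unbounded.

\begin{definition}
Fix $d$ and $\lambda$ with $\lambda^2\le d$. To sample
$(\bsigma,\bG)\sim\SBM(n,d,\lambda)$, draw $\bsigma\in\cube$ uniformly, and join
each pair $i\ne j$ independently with probability
$(d+\lambda\sqrt d\,\bsigma_i\bsigma_j)/n$. Write $A_{\bG}$ for the adjacency matrix.
\end{definition}

\begin{restatable}{theorem}{thmsbm}\label{thm:sbm}
For every $\beta>0$ there is $C>0$ such that, for all fixed $d,\lambda$ with
$1\le\lambda^2\le d$, the following holds with probability $1-e^{-\Omega(n)}$ over
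$(\bsigma,\bG)\sim\SBM(n,d,\lambda)$. Run Glauber dynamics for $\mu_M$, where
$M=\sgn(\lambda)\frac{\beta}{\sqrt d}\bigl(A_{\bG}-\frac dn\bone\bone^\top\bigr)$.
If $T=\omega(n^2)$, then with probability $1-o(1)$ over $\bt\sim[0,T]$,
\[
  \E_{\bx\sim\nu_{\bt}}|\langle\bx,\bsigma\rangle|\ge\Bigl(1-\frac C{|\lambda|}\Bigr)n.
\]
\end{restatable}

The block model theorem of \cite{LMRRW24} gives the lower bound $cn$ for some
constants $\beta,c>0$, all large enough $|\lambda|$, and
$T=\widetilde\Theta(n^{5+o_d(1)})$. It follows by taking $\beta=1$, $c=\frac12$ and
$|\lambda|>\max\{1,2C\}$. The factor $\sgn(\lambda)$ is missing from the statement
there. It changes nothing for $\lambda>0$, and Remark~\ref{rem:sign} shows that it
is necessary for $\lambda<0$.

\parhead{A common generalization.}
Both theorems are instances of one statement about a deterministic matrix. Write
$\|N\|_{\infty\to1}\coloneqq\max_{x,y\in[-1,1]^n}x^\top Ny$.

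\begin{definition}\label{def:spiked}
A symmetric $n\times n$ matrix $J$ with zero diagonal is
\emph{$(\lambda,K)$-spiked along $\sigma\in\cube$} if
\[
  \bigl\|J-\tfrac\lambda n\sigma\sigma^\top\bigr\|_{\infty\to1}\le Kn
  \qquad\text{and}\qquad \|J\|_F^2\le Kn.
\]
\end{definition}

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
For every $K>0$ there is $C_K\ge1$ such that the following holds. Let $J$ be
$(\lambda,K)$-spiked along $\sigma$, with $1\le\lambda\le\sqrt n$, and run Glauber
dynamics for $\mu_J$. With probability at least $1-C_K\lambda n^2/T$ over
$\bt\sim[0,T]$,
\[
  \E_{\bx\sim\nu_{\bt}}|\langle\bx,\sigma\rangle|\ge\Bigl(1-\frac{C_K}\lambda\Bigr)n.
\]
\end{restatable}

\subsection{Technical overview}

For a smooth and rapidly decaying density proportional to $e^H$ on $\R^n$,
integration by parts gives $\E(\partial_vH)^2+\E\,\partial_v^2H=0$. Such a density
cannot concentrate on a region where $H$ curves upward along $v$. Configurations
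uncorrelated with a strong spike resemble such a region, and we exclude them with a
discrete form of this identity.

Take $\sigma=\bone$. Under $\mu_J$, given the other spins, spin $i$ has mean
$a_i=\tanh((Jx)_i)$ and variance $1-a_i^2$. Consider the average residual
$r=\frac1n\sum_i(x_i-a_i)$ and the average variance $q=\frac1n\sum_i(1-a_i^2)$.
The proof has three steps.
\begin{itemize}
  \item At most times, the single-spin conditional means of $\nu_t$ are close to
  the $a_i$ (Lemma~\ref{lem:defect}).
  \item For any distribution with this property, integration by parts gives
  $n\E r^2+\lambda\E q^2=O_K(1)$ (Lemma~\ref{lem:ibp}). So $r$ is small, and for
  large $\lambda$ most spins are nearly frozen.
  \item The noise is too weak to freeze most spins. Hence the field from the spike
  must be large, and then the spins follow it (Lemma~\ref{lem:pointwise}). This
  step involves no probability.
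\end{itemize}

\subsection{Related work}

The closest work is \cite{LMRRW24}, to which we owe both the problem and the idea
of using entropy decay at a random time. A continuous-space version of that idea
appears in Balasubramanian, Chewi, Erdogdu, Salim \& Zhang \cite{BCESZ22}. That
nearly stationary distributions have nearly correct local conditionals is used in
\cite{LMRRW24} for a warmup result on independent sets, which we do not revisit,
and by Jayakumar, Lokhov, Misra \& Vuffray \cite{JLMV24} for learning.
Lemma~\ref{lem:defect} is a version of these observations.

The calculation in Lemma~\ref{lem:ibp}, including the Taylor expansion of $\tanh$,
is modeled on Chatterjee's exchangeable-pair bound for the pseudolikelihood score
under a Gibbs measure \cite[Lemma 1.2]{Cha07}; see \cite{Cha05,MMY18} for the
statistic $r$ itself. There the goal is to show that the residual is small. What we
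add is to keep the spike's contribution together with its sign, which bounds $q$ as
well, and to carry out the calculation under an arbitrary distribution. The use of
the $\infty\to1$ norm for sparse block models is due to Gu\'edon \& Vershynin
\cite{GV16}.

Rajaraman \& Wu \cite{RW25} refined \cite{LMRRW24} for Gaussian noise, identifying
the limiting correlation and the recovery threshold, with
$T=\widetilde\Omega(n^3)$. Their argument again uses restricted Gaussian dynamics
and a modified log-Sobolev inequality. Where it applies it is much sharper in
$\lambda$ than ours, since our $C_K$ is exponential in $K$. Gheissari, Grant \& Yu
\cite{GGY26} prove mixing bounds for Langevin dynamics in the spherical spiked
model, and Das \& Schramm \cite{DS26} analyze Glauber dynamics with annealing and
averaging for tensor PCA.

\subsection{Open problems}

Two questions raised in \cite{LMRRW24} are beyond our argument. We need the error
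in Lemma~\ref{lem:defect} to be $O(1/n)$, which costs quadratic time. We also need
$\lambda$ to be large compared to $C_K$, which fails at the temperature of the
posterior.

\begin{problem}[Running time]
Do $n^{1+o(1)}$ steps suffice in Theorem~\ref{thm:spiked}?
\end{problem}

\begin{problem}[Bayesian temperature]
Does Glauber dynamics for the true posterior achieve weak recovery in polynomial time?
\end{problem}

\section{Preliminaries}\label{sec:prelims}

We use the following conventions.
\begin{itemize}
  \item For $x\in\cube$, the vector $x_{-i}$ omits coordinate $i$, and
  $x^{\oplus i}$ flips it.
  \item For $g:\cube\to\R$, let
  $\partial_ig(x)\coloneqq\frac{x_i}2\bigl(g(x)-g(x^{\oplus i})\bigr)$. Neither
  $\partial_ig$ nor $g-x_i\partial_ig$ depends on $x_i$.
  \item For a distribution $\pi$ of full support on $\cube$, let
  $\pi_{\min}\coloneqq\min_x\pi(x)$, and let $P_i$ be the kernel that resamples
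  $x_i$ from $\pi(\cdot\mid x_{-i})$. Glauber dynamics for $\pi$ has kernel
  $P\coloneqq\frac1n\sum_iP_i$.
  \item In continuous time, $\nu_t\coloneqq e^{-t(I-P)}\nu_0$. In discrete time,
  $\nu_t\coloneqq P^t\nu_0$, the horizon $T$ is an integer, and $\bt\sim[0,T]$ means
  that $\bt$ is uniform on $\{0,\dots,T-1\}$.
\end{itemize}
Deleting the diagonal of $M$ does not change $\mu_M$. The maximum defining
$\|N\|_{\infty\to1}$ is attained at sign vectors, equals $\max_{x\in\cube}\|Nx\|_1$,
and is at most $n\|N\|_{\mathrm{op}}$.

\parhead{KL divergence.}
We need three standard facts \cite{CT06}. First, $\KL\nu\pi$ is convex in $\nu$.
Second, it obeys the chain rule
\[
  \KL\nu\pi=\KL{\nu_{-i}}{\pi_{-i}}
  +\E_{\bx\sim\nu}\KL{\nu(\cdot\mid\bx_{-i})}{\pi(\cdot\mid\bx_{-i})},
\]
where $\nu_{-i},\pi_{-i}$ are the laws of $x_{-i}$. Third, by Pinsker's inequality,
two distributions on $\{\pm1\}$ with means $a$ and $\hat a$ have KL divergence at
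least $\frac12(a-\hat a)^2$.

\section{Conditional means of locally stationary distributions}

Fix $\pi$ of full support. Given another distribution $\nu$, let
\[
  a_i(x)\coloneqq\E_\pi[\bx_i\mid x_{-i}],\qquad
  \hat a_i(x)\coloneqq\E_\nu[\bx_i\mid x_{-i}],\qquad
  D(\nu)\coloneqq\frac1n\sum_i\E_\nu(a_i-\hat a_i)^2,
\]
with $\hat a_i(x)=0$ if $\nu_{-i}(x_{-i})=0$. The next lemma is all that we use
about the dynamics.

\begin{lemma}\label{lem:defect}
Glauber dynamics for $\pi$ satisfies
$\E_{\bt\sim[0,T]}D(\nu_{\bt})\le\frac2T\log\frac1{\pi_{\min}}$.
\end{lemma}

\begin{proof}
Let $F(\nu)\coloneqq\KL\nu\pi$, so that $0\le F\le\log(1/\pi_{\min})$. The
distribution $P_i\nu$ has the marginal of $\nu$ on $x_{-i}$, and the conditional
law of $\pi$ for $x_i$. The chain rule and Pinsker's inequality therefore give
$F(\nu)-F(P_i\nu)\ge\frac12\E_\nu(a_i-\hat a_i)^2$. Averaging over $i$ and using
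convexity,
\[
  F(P\nu)-F(\nu)\le-\tfrac12D(\nu).
\]
In discrete time, sum this over $\nu_0,\dots,\nu_{T-1}$. In continuous time,
$\nu_t$ has full support for $t>0$, and convexity gives
\[
  \frac{\mathrm d}{\mathrm dt}F(\nu_t)=\langle\nabla F(\nu_t),P\nu_t-\nu_t\rangle
  \le F(P\nu_t)-F(\nu_t)\le-\tfrac12D(\nu_t).
\]
Now integrate over $[0,T]$.
\end{proof}

\section{Weak recovery in spiked models}

Let $J$ be $(\lambda,K)$-spiked along $\sigma$, and let $\pi=\mu_J$. The
substitution $x_i\mapsto\sigma_ix_i$, $J_{ij}\mapsto\sigma_i\sigma_jJ_{ij}$
preserves the dynamics and both norms in Definition~\ref{def:spiked}. So in proving
Theorem~\ref{thm:general} we may assume that $\sigma=\bone$. Put $B\coloneqq2K+1$
and $h\coloneqq Jx$. Since $J$ has zero diagonal, $a_i=\tanh h_i$. Define the
following functions of $x$:
\[
  s_i\coloneqq1-a_i^2,\qquad m\coloneqq\frac1n\sum_ix_i,\qquad
  r\coloneqq\frac1n\sum_i(x_i-a_i),\qquad q\coloneqq\frac1n\sum_is_i.
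\]
Our goal is to show that $|m|$ is close to $1$.

\subsection{A strong spike freezes most spins}

\begin{lemma}\label{lem:ibp}
If $\lambda\ge0$, then every distribution $\nu$ on $\cube$ satisfies
\[
  n\E_\nu r^2+\lambda\E_\nu q^2\le2B+(n+4\lambda)D(\nu).
\]
\end{lemma}

\begin{proof}
All expectations are under $\nu$. Define $\hat s_i,\hat r,\hat q$ like $s_i,r,q$,
with $\hat a_i$ in place of $a_i$. Given $x_{-i}$, the spin $x_i$ has mean
$\hat a_i$ and variance $\hat s_i$, and $r$ is an affine function of $x_i$ with
slope $\partial_ir$. This gives the integration by parts formula
\begin{equation}\label{eq:ibp}
  \E[(x_i-\hat a_i)\,r]=\E[\hat s_i\,\partial_ir].
\end{equation}
Flipping $x_i$ changes $h_j$ by $-2x_iJ_{ij}$. Since $\tanh'(h_j)=s_j$ and
$|\tanh''|\le1$, Taylor's theorem gives $|\partial_ia_j-J_{ij}s_j|\le J_{ij}^2$. Hence
\[
  n\,\partial_ir=1-\sum_j\partial_ia_j\le1+\sum_jJ_{ij}^2-(Js)_i.
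\]
Insert this in \eqref{eq:ibp} and sum over $i$. Since $0\le\hat s_i\le1$,
\[
  n\E[r\hat r]\le1+\tfrac1n\|J\|_F^2-\tfrac1n\E[\hat s^\top Js].
\]
As $s,\hat s\in[0,1]^n$, Definition~\ref{def:spiked} gives
$\frac1n\hat s^\top Js\ge\lambda q\hat q-K$ and $\frac1n\|J\|_F^2\le K$. Thus,
whatever the sign of $\lambda$,
\begin{equation}\label{eq:key}
  n\E[r\hat r]+\lambda\E[q\hat q]\le B.
\end{equation}
It remains to remove the hats. We have $|s_i-\hat s_i|\le2|a_i-\hat a_i|$, so by
Cauchy--Schwarz, $\E(r-\hat r)^2\le D(\nu)$ and $\E(q-\hat q)^2\le4D(\nu)$. The
lemma follows from \eqref{eq:key} and the inequality $y^2\le2yz+(y-z)^2$, applied
to $(r,\hat r)$ and to $(q,\hat q)$.
\end{proof}

\subsection{Frozen spins align with the spike}

\begin{lemma}\label{lem:pointwise}
If $\lambda>0$, then at every $x\in\cube$,
\[
  1-|m|\le2|r|+\frac{2B}\lambda+e^{10B}q^2.
\]
\end{lemma}

\begin{proof}
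Both sides are invariant under $x\mapsto-x$, so assume $m\ge0$. Let
$u\coloneqq\lambda m$ be the field produced by the spike. Since
$h-u\bone=(J-\frac\lambda n\bone\bone^\top)x$, we have $\frac1n\sum_i|h_i-u|\le K$.

\parhead{Case $u\le2B$.}
Here $\frac1n\sum_i|h_i|\le2B+K\le\frac52B$. Since
$s_i=\cosh^{-2}(h_i)\ge e^{-2|h_i|}$, Jensen's inequality gives $q\ge e^{-5B}$. So
$e^{10B}q^2\ge1\ge1-m$.

\parhead{Case $u>2B$.}
For all real $y$ we have $y(1-\tanh y)=2y/(e^{2y}+1)\le1$ and $0\le1-\tanh y\le2$, so
\begin{equation}\label{eq:scalar}
  u(1-\tanh y)\le1+2|y-u|.
\end{equation}
Take $y=h_i$ and average over $i$. As $\frac1n\sum_ia_i=m-r$, we get
$u(1-m+r)\le B$. Therefore
\[
  1-m\le|r|+\frac Bu=|r|+\frac B\lambda+(1-m)\frac Bu
  \le|r|+\frac B\lambda+\frac{1-m}2,
\]
which rearranges to $1-m\le2|r|+2B/\lambda$.
\end{proof}

\subsection{Glauber dynamics recovers the spike}

We now combine the three lemmas.

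\thmgeneral*

\begin{proof}
Since $|x^\top Jx|\le(K+\lambda)n$ on $\cube$, we have
$\log(1/\pi_{\min})\le(\log2+K+\lambda)n\le(K+2)\lambda n$. By
Lemma~\ref{lem:defect} and Markov's inequality, $D(\nu_{\bt})\le1/n$ except with
probability at most $2(K+2)\lambda n^2/T$.

For any $\nu$ with $D(\nu)\le1/n$, Lemma~\ref{lem:ibp} gives
$n\E_\nu r^2+\lambda\E_\nu q^2\le2B+5$. By Lemma~\ref{lem:pointwise} and
$\lambda\le\sqrt n$,
\[
  1-\E_\nu|m|\le2\sqrt{\frac{2B+5}n}+\frac{2B}\lambda+\frac{(2B+5)e^{10B}}\lambda
  \le\frac{C_K}\lambda,
\]
where $C_K\coloneqq3(2B+5)e^{10B}$. This constant also exceeds $2(K+2)$.
\end{proof}

All that is left is to check Definition~\ref{def:spiked} in the two models.

\thmspiked*

\begin{proof}
Assume $n\ge\lambda^2$, and let $J$ be $W+\lambda vv^\top$ with its diagonal
deleted. The matrix $J-\lambda vv^\top=W-\diag(W)-\frac\lambda nI$ has operator norm
at most $2R+1$. Also $\|J\|_F\le\|W\|_F+\lambda\le(R+1)\sqrt n$. So $J$ is
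$(\lambda,(R+1)^2)$-spiked along $\sqrt n\,v$, and Theorem~\ref{thm:general} applies.
\end{proof}

For the block model we use a Chernoff bound and a union bound, as in \cite{GV16}.

\begin{lemma}\label{lem:sbm}
Let $1\le\lambda^2\le d\le n/2$ and $b\in\R$, and let $J$ be
$\frac b{\sqrt d}\bigl(A_{\bG}-\frac dn\bone\bone^\top\bigr)$ with its diagonal
deleted. With probability at least $1-(4/e^2)^n$ over
$(\bsigma,\bG)\sim\SBM(n,d,\lambda)$, the matrix $J$ is
$(b\lambda,\,7|b|+9b^2)$-spiked along $\bsigma$.
\end{lemma}

\begin{proof}
Condition on $\bsigma$, and write $A=A_{\bG}$ and $\bar A=A-\E A$. Each edge has
probability $p_{ij}\le2d/n$, so for $i<j$ and $|c|\le1/\sqrt d\le1$,
\[
  \E e^{c\bar A_{ij}}\le\exp\bigl(p_{ij}(e^c-1-c)\bigr)\le\exp(p_{ij}c^2)\le e^{2/n}.
\]
For $x,y\in\cube$ we can write
$\frac1{2\sqrt d}x^\top\bar Ay=\sum_{i<j}c_{ij}\bar A_{ij}$ with
$|c_{ij}|\le1/\sqrt d$. By independence, the exponential of this sum has mean at
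most $e^n$, so the sum exceeds $3n$ with probability at most $e^{-2n}$. A union
bound over the $4^n$ pairs $(x,y)$ shows that
$\|\bar A\|_{\infty\to1}\le6\sqrt d\,n$ with the stated probability.

On this event,
$J-\frac{b\lambda}n\bsigma\bsigma^\top=\frac b{\sqrt d}\bar A-\frac{b\lambda}nI$ has
$\infty\to1$ norm at most $6|b|n+|b\lambda|\le7|b|n$. Moreover
$\sum_{i,j}A_{ij}\le2dn+\bone^\top\bar A\bone\le8dn$. Since
$(A_{ij}-d/n)^2\le A_{ij}+d^2/n^2$, we get
$\|J\|_F^2\le\frac{b^2}d(8dn+d^2)\le9b^2n$.
\end{proof}

\thmsbm*

\begin{proof}
Let $K=7\beta+9\beta^2$ and $C=C_K/\beta$. If $\beta|\lambda|<1$, the claimed lower
bound is negative and there is nothing to prove. Otherwise, for large $n$, apply
Lemma~\ref{lem:sbm} with $b=\sgn(\lambda)\beta$, and then
Theorem~\ref{thm:general} with signal strength $\beta|\lambda|$.
\end{proof}

\begin{remark}[The sign is necessary]\label{rem:sign}
Suppose that $\lambda<0$ and the factor $\sgn(\lambda)$ is dropped. By
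Lemma~\ref{lem:sbm}, with high probability $J$ is $(-\theta,K)$-spiked, where
$\theta=\beta|\lambda|$ and $K$ depends only on $\beta$. For $T=\omega(n^2)$,
Lemma~\ref{lem:defect} still gives $D(\nu_{\bt})\le1/n$ with probability $1-o(1)$,
and then \eqref{eq:key} gives $n\E r^2\le2(B+\theta)+1$. For $m\ge0$, averaging
\eqref{eq:scalar} with $u=\theta m$ and $y=-h_i$ gives $\theta m(1+m-r)\le B$, so
$m\le B/\theta+|r|$. By symmetry the same bound holds for $|m|$ at every $x$. Hence
$\E_{\nu_{\bt}}|m|\le B/(\beta|\lambda|)+o(1)$, and no fixed $c>0$ bounds the
correlation from below for all large negative $\lambda$.
\end{remark}

\end{document}
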